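\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ends of strata via short saddle connections]{Ends of the strata of differentials via short saddle connections}
\author{Claude}
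\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dozier, Grushevsky and Lee that a connected component of a projectivized stratum of meromorphic 1-forms has one end whenever its dimension is at least two. A single flat-geometric argument covers all genera, with or without poles. It needs no compactification, no classification of connected components, and no Rauzy classes.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m_1,\dots,m_n$ with sum $2g-2$. The \emph{stratum} $\calH_g(m_1,\dots,m_n)$ parameterizes pointed Riemann surfaces $(X,z_1,\dots,z_n)$ of genus $g$ carrying a meromorphic 1-form $\omega$ with divisor $\sum m_iz_i$, where $\omega$ is taken up to a scalar. Since the divisor determines $\omega$ up to scale, the stratum is the closed subvariety of $\calM_{g,n}$ on which $\sum m_iz_i$ is a canonical divisor. It is called \emph{holomorphic} if all $m_i\ge0$.

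The connected components of the strata were classified by Kontsevich and Zorich \cite{KZ} in the holomorphic case, and by Boissy \cite{BoissyCC} in the presence of poles. This paper concerns their behavior at infinity. A component has \emph{one end} if each of its compact subsets lies in a compact subset whose complement is non-empty and connected. We reprove the following result, due to Boissy \cite{BoissyEnds} for holomorphic strata and to Dozier, Grushevsky and Lee \cite{DGL} in general.

\begin{mthm*}
Let $\calH^\circ$ be a connected component of $\calH_g(m_1,\dots,m_n)$ of complex dimension at least $2$. Then $\calH^\circ$ has exactly one end.
\end{mthm*}

\begin{rem}
The bound on the dimension cannot be dropped: a stratum with $(g,n)=(0,4)$ is a thrice-punctured sphere.
\end{rem}

Boissy's proof, which also covers quadratic differentials, goes through zippered rectangles and extended Rauzy classes. The proof in \cite{DGL} connects the boundary divisors of the multi-scale compactification \cite{BCGGMmsds}. It relies on \cite{BoissyCC} and on Lee and Wong's classification of components of generalized strata \cite{LW}, and it treats genus one separately. Chen \cite{ChenBdy} then observed that the case with poles follows from his theorem that such strata are affine varieties \cite{ChenAff}, combined with Goodman's theorem on complements of affine open sets. That argument applies to subvarieties as well, but not to general holomorphic strata, for which \cite{ChenBdy} still uses the compactification and \cite{BoissyCC}. Chen and Yu \cite[Problem~6.3]{CY} ask for a conceptual proof of connectedness of the boundary in the holomorphic case that avoids the classification of components.

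We use none of these results. The inputs are basic properties of flat surfaces and Mumford's compactness criterion. We show that the \emph{thin part} of the stratum, where some saddle connection is short, is connected. Stretching a surface perpendicularly to a saddle connection $\gamma$ makes $\gamma$ relatively short. This singles out a component of the thin part, which we call the \emph{color} of $\gamma$. It is enough to show that all saddle connections on a surface have the same color. We may assume that their heights are integers, and we take a lowest one whose color differs from that of the horizontal ones. It cannot break when the real parts of the periods vary, because its pieces would be lower and of the same color. This gives enough freedom to deform the surface until both colors appear on short saddle connections, which is impossible.

Several of the tools are borrowed. Boissy \cite{BoissyEnds} also works with the locus of surfaces having a short saddle connection, and also shears horizontally periodic surfaces. Passing to rational periods is a standard device, used in \cite{KZ} and, for this problem, in \cite{ChenBdy}. So is shearing or stretching a cylinder; see \cite{Wright}. Our substitute for the area is essentially the radius of the core of a surface with poles \cite{Tahar}; a different substitute is used in \cite{CT}. What we add is the coloring, together with the argument by minimal height.

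\begin{rem}
It follows that the boundary of $\calH^\circ$ is connected in every compact Hausdorff space containing $\calH^\circ$ as a dense open subset. Indeed, the boundary is the decreasing intersection of the closures of the thin parts, and these closures are compact and connected. This gives the statement in \cite[Problem~6.3]{CY} without the classification of components.
\end{rem}

\section{Connectedness of the thin part}\label{sec:thin}

Let $\Omega$ be the space of differentials whose projective class lies in $\calH^\circ$. It is a connected complex orbifold of dimension $d=\dim\calH^\circ+1\ge3$, and we denote its points simply by $X$. Put
\[
P=\{z_i: m_i<0\},\qquad Z=\{z_i: m_i\ge0\}.
\]
The set $P$ may be empty. The bound on the dimension forces $2g-2+n=\sum(m_i+1)$ to be positive, so $Z$ is not empty. A \emph{saddle connection} is a straight segment for the flat metric $|\omega|$ that meets $Z$ exactly in its endpoints. Its \emph{period} is $\int_\gamma\omega$, and its length is denoted by $|\gamma|$.

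We use the following standard facts. For (F1) and (F4) see \cite[Ch.~IV--V]{Strebel}, and for the local structure of $\Omega$ see \cite[Sec.~2]{BCGGMk} and \cite{BoissyCC}. Local statements about $\Omega$ are understood in orbifold charts.

\begin{enumerate}[(F1)]
\item The metric $|\omega|$ on $X\setminus P$ is complete, with cone angle $2\pi(m_i+1)$ at $z_i\in Z$. Every path is homotopic, with fixed endpoints, to a unique geodesic, which is straight away from $Z$. Two given points are joined by only finitely many geodesics of bounded length. In particular, saddle connections generate $H_1(X\setminus P,Z;\ZZ)$. Also, the $r$-neighborhood $N_r$ of $Z$ is swept out by straight segments starting at $Z$, so
\begin{equation}\label{eq:area}
\area(N_r)\le Cr^2,\qquad\text{where } C=\pi\sum_{z_i\in Z}(m_i+1).
\end{equation}

\item The class $[\omega]\in H^1(X\setminus P,Z;\CC)\cong\CC^d$ is a local coordinate on $\Omega$. The group $\GL^+(2,\RR)$ acts continuously on $\Omega$ by composition with the flat charts.

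\item The flat structure varies continuously with $X$, uniformly on compact subsets of $X\setminus P$. Hence a saddle connection persists on all nearby surfaces. If $X_k\to X$ and the periods of saddle connections $\gamma_k\subset X_k$ converge to $v\ne0$, then by Arzel\`a--Ascoli a subsequence of the $\gamma_k$ converges uniformly to a chain of saddle connections on $X$, all pointing in the direction of $v$.

\item Suppose that every recurrent horizontal trajectory is closed. Then the horizontal trajectories starting at $Z$ are saddle connections or rays going to poles. They cut $X\setminus P$ into finitely many pieces, each of which is a cylinder, an infinite strip, a half-infinite cylinder or a half-plane.
\end{enumerate}

Since the area may be infinite, we measure the size of $X$ by
\[
R(X)=\sup\{\dist(q,Z): q\text{ lies on a saddle connection of }X\}.
\]
This function is positive, satisfies $R(\lambda X)=|\lambda|R(X)$ for $\lambda\in\CC^*$, and is lower semicontinuous by (F3). Fix $\eps>0$, and call a saddle connection $\gamma$ \emph{short} if $|\gamma|<\eps R(X)$. The \emph{thin part} $U_\eps\subset\Omega$ is the set of surfaces having a short saddle connection. It is open and $\CC^*$-invariant.

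The next two claims say that the sets $U_\eps/\CC^*$ form a basis of neighborhoods of infinity in $\calH^\circ$. For holomorphic strata this is a form of the usual compactness criterion. We prove both claims, for all strata, in Section~\ref{sec:ends}.

\begin{claim}\label{claim:bounded}
The function $R$ is locally bounded on $\Omega$.
\end{claim}

\begin{claim}\label{claim:compact}
The set $K_\eps=(\Omega\setminus U_\eps)/\CC^*\subset\calH^\circ$ is compact.
\end{claim}

The substance of the Main Theorem is therefore the following statement.

\begin{thm}\label{thm:thin}
For every $\eps>0$, the thin part $U_\eps$ is non-empty and connected.
\end{thm}

Let $\Omega'\subset\Omega$ be the $\GL^+(2,\RR)$-invariant set of surfaces having two non-parallel saddle connections. In period coordinates its complement consists of the real $2\times d$ matrices $(\Re[\omega],\Im[\omega])$ of rank one. This is a closed submanifold of real codimension $d-1\ge2$, so $\Omega'$ is open, dense and connected.

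For $v\in\CC^*$ and $t\ge1$, let $a^v_t\in\GL^+(2,\RR)$ be the map that fixes $v$ and multiplies $iv$ by $t$. It depends only on $t$ and on the line $\RR v$.

\begin{lm}\label{lm:stretch}
For $X\in\Omega'$, the function $t\mapsto R(a^v_tX)$ is non-decreasing and tends to infinity.
\end{lm}

\begin{proof}
Increasing $t$ preserves saddle connections and decreases no distance, which gives monotonicity. We may assume that $v$ is horizontal. Take a non-horizontal saddle connection. The horizontal trajectories starting at $Z$ meet it in a countable set; let $q$ be a point on it outside this set. For any $L$, only finitely many straight segments of length at most $L$ join $q$ to $Z$, and none is horizontal. So $\dist(q,Z)>L$ on $a^v_tX$ once $t$ is large.
\end{proof}

Let $\gamma$ be a saddle connection with period $v$ on $X\in\Omega'$. Its length is constant along the path $a^v_tX$, so by Lemma~\ref{lm:stretch} it becomes short, and once short it stays short. The \emph{color} $c(X,\gamma)$ is the connected component of $U_\eps$ that contains $a_t^vX$ for all large $t$.

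\begin{lm}\label{lm:color}
Let $\gamma$ be a saddle connection on $X\in\Omega'$.
\begin{enumerate}[(a)]
\item If $\gamma$ is short, then $c(X,\gamma)$ is the component of $U_\eps$ containing $X$. In particular, all short saddle connections on $X$ have the same color.
\item Suppose that $X_k\to X$ in $\Omega'$, and that the periods $v_k$ of saddle connections $\gamma_k\subset X_k$ converge to a vector $v\neq0$ parallel to $\gamma$. Then $c(X_k,\gamma_k)=c(X,\gamma)$ for large $k$. In particular, parallel saddle connections have the same color, and a saddle connection keeps its color along any path in $\Omega'$ on which it persists.
\end{enumerate}
\end{lm}

\begin{proof}
In (a), the whole path defining the color lies in $U_\eps$. For (b), fix $t$ with $\eps R(a^v_tX)>\max(|v|,|\gamma|)$. Then $a^v_tX$ lies in the open set $c(X,\gamma)$, and $a^{v_k}_tX_k\to a^v_tX$. For large $k$ the surface $a^{v_k}_tX_k$ thus lies in $c(X,\gamma)$. By lower semicontinuity of $R$, the saddle connection $\gamma_k$ is short on it, so it also lies in $c(X_k,\gamma_k)$.
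\end{proof}

\begin{prop}\label{prop:mono}
All saddle connections on a surface $X\in\Omega'$ have the same color.
\end{prop}

\begin{proof}
Suppose that two of them have different colors. By Lemma~\ref{lm:color}(b), this remains true after perturbing $X$ so that its periods lie in $\QQ+i\QQ$, and after multiplying $\omega$ by a scalar. So we may assume that one of the two is horizontal and that the class $y=\Im[\omega]$ is integral. Orient horizontal saddle connections to the right and all others upward. A non-horizontal saddle connection $\gamma$ then has a positive integer \emph{height} $y(\gamma)$.

\smallskip
\emph{Step 1: varying the real parts of the periods.}
Integrating $\Im\omega$ from $Z$ gives a map $X\setminus P\to\RR/\ZZ$ that is constant on horizontal trajectories. Its level sets meet a vertical segment of length less than $1$ at most once, so (F4) applies. Call the pieces of finite height (the cylinders and the strips) \emph{bands}. Both sides of a band $B$ contain points of $Z$, so we can choose a saddle connection $\beta_B$ crossing $B$ from bottom to top. Every piece has height at least~$1$.

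A non-horizontal saddle connection $\gamma$ cannot enter a piece of infinite height. Say it crosses each band $B$ exactly $n_B$ times; not all $n_B$ are zero. Sliding each crossing along its band onto $\beta_B$ gives
\begin{equation}\label{eq:class}
[\gamma]=\sum_B n_B[\beta_B]+(\text{a combination of horizontal saddle connections}).
\end{equation}
So the $\beta_B$ and the horizontal saddle connections generate $H_1(X\setminus P,Z;\ZZ)$.

Let $\calC\subset H^1(X\setminus P,Z;\RR)$ be the open convex cone of classes that are positive on all horizontal saddle connections. It contains $\Re[\omega]$. For $x\in\calC$, rebuild the pieces with the same heights and the same gluing pattern, as follows. Give each horizontal saddle connection $\sigma$ the length $x(\sigma)$, and shear each band $B$ so that the period of $\beta_B$ has real part $x(\beta_B)$. The only constraint is that the two sides of a cylinder have equal length, and this holds because they are homologous. We get a continuous family of surfaces $X_x\in\Omega'$, piecewise affinely homeomorphic to $X$, with period classes $x+iy$.

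By Lemma~\ref{lm:color}(b), the horizontal saddle connections of all the $X_x$ have one and the same color. Call a saddle connection of any other color \emph{bad}. By assumption $X$ has a bad saddle connection.

\smallskip
\emph{Step 2: a lowest bad saddle connection never breaks.}
Among the bad saddle connections on all the surfaces $X_x$, choose $\gamma$ of least height. We show that every $X_x$ has a bad saddle connection in the class $[\gamma]$.

The set of $x\in\calC$ with this property is non-empty, and it is open by (F3) and Lemma~\ref{lm:color}(b). Let $x\in\calC$ be a limit of points of this set. By (F3), the class $[\gamma]$ is represented on $X_x$ by a chain of saddle connections pointing in the direction $x(\gamma)+iy(\gamma)$. All of them are bad by Lemma~\ref{lm:color}(b), and their heights are positive with sum $y(\gamma)$. By minimality the chain has a single link. So the set is also closed, and equals $\calC$. We write $\gamma$ for such a saddle connection on any $X_x$.

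\smallskip
\emph{Step 3: making two colors short at once.}
We now find a surface in $\Omega'$ on which a bad saddle connection and one that is not bad are both short. This contradicts Lemma~\ref{lm:color}(a).

\smallskip
\underline{Case 1.} There are at least two bands. Choose $B$ with $n_B>0$, and another band $B'$. Shearing $B$ alone keeps us in the family $X_x$ and does not affect $\beta_{B'}$, while by \eqref{eq:class} it lets $x(\gamma)$ take any real value. Shear until $\gamma$ is parallel to $\beta_{B'}$. Then $\beta_{B'}$ is bad.

Now let the height of $B$ grow. This leaves $\beta_{B'}$ and the horizontal saddle connections untouched, so their lengths and colors do not change. The midpoint of $\beta_B$ shows that $R$ is at least half the height of $B$. So they all become short.

\smallskip
\underline{Case 2.} There is only one band. Then the horizontal saddle connections span a subspace of homology of dimension at least $d-1\ge2$. Let $\sigma_1,\sigma_2$ be two of them with independent classes. Starting from some $x\in\calC$, move along a line on which the value on $\sigma_1$ decreases and the value on $\sigma_2$ is constant, until reaching a point $u\in\partial\calC$. Then $u$ is non-negative on all horizontal saddle connections, vanishes on one of them, say $\sigma_0$, and is positive on $\sigma_2$. Subtracting a multiple of $y$ from $u$ does not change these values, so we may also assume that $u(\gamma)=0$.

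For $s\ge0$ we have $x+su\in\calC$. On $X_{x+su}$ the lengths of $\sigma_0$ and $\gamma$ do not depend on $s$, while $|\sigma_2|\to\infty$ as $s\to\infty$. The piece above $\sigma_2$ contains an embedded open rectangle with base $\sigma_2$ and height $1$. This rectangle lies in $N_{R+1}$, so \eqref{eq:area} gives $|\sigma_2|\le C(R+1)^2$. Hence $R\to\infty$, and both $\sigma_0$ and $\gamma$ become short.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By Proposition~\ref{prop:mono}, each $X\in\Omega'$ determines one component of $U_\eps$, the common color of its saddle connections. By Lemma~\ref{lm:color}(b) this component is a locally constant function of $X$, hence constant on the connected set $\Omega'$. By Lemma~\ref{lm:color}(a) it contains $U_\eps\cap\Omega'$. Every component of $U_\eps$ is open and so meets the dense set $\Omega'$. Thus there is no other component.
\end{proof}

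\section{Ends of holomorphic and meromorphic strata}\label{sec:ends}

It remains to prove the two claims. The first holds because saddle connections stay away from the poles. The second reduces to Mumford's criterion by a length--area estimate.

\begin{proof}[Proof of Claim~\ref{claim:bounded}]
Work over a small neighborhood in $\Omega$. At a pole of order $k$, choose a coordinate $w$ depending continuously on $X$, and write $\omega=w^{-k}f(w)\,dw$. If $k=1$, choose $w$ so that $f$ is constant. Fix $\delta>0$ such that, for all $X$ in the neighborhood, the disc $|w|\le\delta$ contains no other marked point and $|wf'/f|<1$ on it.

No saddle connection enters the disc $|w|<\delta$. For $k=1$, the punctured disc is a half-infinite cylinder, and a straight line that enters it never leaves. For $k\ge2$, put $\zeta=\log w$. Along a straight line parameterized by arc length, $w^{1-k}f(w)\dot\zeta$ is a non-zero constant. Differentiating gives
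\[
\ddot\zeta=\bigl(k-1-wf'/f\bigr)\,\dot\zeta^{\,2}.
\]
At a critical point of $\log|w|=\Re\zeta$ we have $\dot\zeta^{\,2}<0$, and hence $\Re\ddot\zeta<0$. So $|w|$ has no local minimum along the line inside the disc, whereas it would have one along a saddle connection entering the disc.

Thus all saddle connections lie in the compact complement of these discs, on which $\dist(\cdot,Z)$ is locally uniformly bounded by (F3).
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:compact}]
Let $X\notin U_\eps$, and scale it so that $R(X)=1$. Then all saddle connections have length at least $\eps$. Let $\alpha$ be a smooth simple closed curve in $X\setminus(Z\cup P)$ that is \emph{essential}, meaning that it bounds no disc with at most one marked point.

First, \emph{$\alpha$ meets a saddle connection}. Suppose not. By (F1), the union of all saddle connections is connected and contains $Z$. So either $\alpha$ is non-separating, or one of its sides is disjoint from this union, and that side has positive genus or at least two poles. In each case there is a non-separating closed curve, or an arc joining two distinct poles, that misses all saddle connections. It has non-zero intersection number with some loop in $X\setminus P$. This is impossible, since by (F1) that loop is homotopic to a chain of saddle connections.

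Second, \emph{$\alpha$ has length at least $\eps$}. Translate $\alpha$ in the flat charts in the direction of a shortest segment from $\alpha$ to $Z$, by a distance slightly less than $\dist(\alpha,Z)$. This is a homotopy in $X\setminus(Z\cup P)$ that preserves length, and it brings the curve as close as we like to some $z\in Z$. If its length were less than $\eps$, the curve would then lie in the open ball of radius $\eps/2$ about $z$. By (F1) this ball is an embedded disc with only one marked point, so $\alpha$ would not be essential.

Consider the conformal metric equal to $|\omega|$ on $N_2$ and to zero elsewhere. Its area is at most $4C$ by \eqref{eq:area}. Every essential curve comes within distance $1$ of $Z$, and it either leaves $N_2$ or lies entirely inside it. Its length in this metric is therefore at least $\min(1,\eps)$. By the length--area inequality, every annulus in $X\setminus(Z\cup P)$ with essential core curve has modulus at most $4C/\min(1,\eps)^2$.

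By the collar lemma, a simple closed hyperbolic geodesic is the core of an annulus whose modulus tends to infinity as the length of the geodesic tends to zero. So the simple closed geodesics of the hyperbolic surface $X\setminus(Z\cup P)$ have lengths bounded below by a positive constant depending only on $\eps$ and $C$. Mumford's criterion \cite{Mumford,Bers} states that such a bound defines a compact subset of $\calM_{g,n}$. Since $K_\eps$ is closed in $\calH^\circ$, which is closed in $\calM_{g,n}$, it is compact.
\end{proof}

\begin{proof}[Proof of Main Theorem]
The length of the shortest saddle connection is locally bounded away from zero by (F3), and $R$ is locally bounded by Claim~\ref{claim:bounded}. Their ratio is a function on $\calH^\circ$ that is bounded away from zero on compact sets. So every compact subset of $\calH^\circ$ lies in some $K_\eps$. The set $K_\eps$ is compact by Claim~\ref{claim:compact}, and its complement $U_\eps/\CC^*$ is non-empty and connected by Theorem~\ref{thm:thin}. Hence $\calH^\circ$ has exactly one end.
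\end{proof}

\end{document}
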